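\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{notation}{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ht}{\operatorname{ht}}
\title{Square-root cancellation on average for $GL(3)\times GL(2)$ shifted convolution sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $A(1,n)$ be the Hecke eigenvalues of a cusp form for $SL_3(\Z)$, and let $\lambda(n)$ be those of a cusp form for $SL_2(\Z)$ or else the divisor function. We prove that the conjectured estimate
\[ \sum_n A(1,n)\lambda(n+h)V(n/X)\ll X^{1/2+\epsilon} \]
holds in mean square over $|h|\le H$ as soon as $H\ge X^{4/5}$. For an individual shift $|h|\le X^{4/5}$ this gives the exponent $9/10$, improving on the $21/22$ of Xi \cite{xi} for cusp forms and the $41/42$ of Blomer and Li \cite{bl} for the divisor function. The proof expresses the variance as an integral over closed horospheres in $SL_3(\Z)\backslash SL_3(\R)$.
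\end{abstract}

\begin{center}
\section{-\hspace{5mm}Introduction}
\end{center}

Let $A(d,m)$ be the Fourier coefficients of a Hecke-Maass cusp form for $SL_3(\Z)$, with $A(1,1)=1$. Let $\lambda(n)$ be either the normalised Hecke eigenvalues of a holomorphic or Maass cusp form for $SL_2(\Z)$, or the divisor function $\tau(n)$. For a smooth function $V$ supported in $[1,2]$ put
\[ D(h)=\sum_n A(1,n)\lambda(n+h)V(n/X). \]
Sums of this kind are the off-diagonal terms in moments of $L$-functions. The \emph{shifted convolution problem} is to determine how much they cancel, and the expected answer is
\begin{equation}\label{conj}
D(h)\ll X^{1/2+\epsilon}.
\end{equation}
When both factors come from $SL_2(\Z)$, spectral theory gives an error term of this quality for fixed $h\neq0$ - see \cite{mot} and \cite{bh}. When $A(1,n)$ is replaced by the ternary divisor function one can factorise $n$ and return to $GL(2)$, and power savings are known from work of Pitt \cite{pitt}, Topacogullari \cite{top} and others. For a cusp form on $GL(3)$ there is no factorisation to use and much less is known. The first power saving, for cuspidal $\lambda$, is due to Munshi \cite{munshi}, and Xi \cite{xi} refined his method to get $D(h)\ll X^{21/22+\epsilon}$. The case $\lambda=\tau$ stayed open until Blomer and Li \cite{bl} proved $D(h)\ll X^{41/42+\epsilon}$, which they applied to the first moment of Dirichlet twists of a $GL(3)$ $L$-function. These are the best bounds we know of.

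With \eqref{conj} so far away it is natural to ask whether it at least holds for most shifts, that is, whether the variance
\[ \sum_{|h|\le H}|D(h)|^2 \]
is $\ll HX^{1+\epsilon}$. If $H$ is as large as $X$ and $\lambda$ is cuspidal, this follows from Parseval's identity and Wilton's bound for $\sum\lambda(n)e(n\alpha)$. Averages over shorter ranges of shifts have been studied for this and related sums, for instance in \cite{sun} and \cite{bbmz}, but as far as we are aware the expected bound for the variance was not known for any $H\le X^{1-\delta}$. Here we prove it for $H\ge X^{4/5}$.

\begin{theorem}\label{variance}
For $1\le H\le X/2$
\[ \sum_{|h|\le H}|D(h)|^2\ll X^{1+\epsilon}\left(H+X^{4/5}\right), \]
the implied constant depending only on $A$, $\lambda$, $V$ and $\epsilon$.
\end{theorem}

No hypothesis such as the Ramanujan conjecture is assumed.

The proofs in \cite{munshi}, \cite{xi} and \cite{bl} combine versions of the circle method with Voronoi summation and bounds for complete exponential sums. We proceed differently. The Fourier transform of $|D(h)|^2$ is the autocorrelation of a product of two exponential sums. After adding non-negative terms involving all the coefficients $A(d,m)$, this autocorrelation becomes the integral of a bounded function on $SL_3(\Z)\backslash SL_3(\R)$ over a family of closed horospheres. We thicken the family and apply the Cauchy-Schwarz inequality.

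Several ingredients are borrowed. The use of the Kirillov model to prescribe the weights in a shifted convolution sum comes from Blomer and Harcos \cite{bh}. Thickening a horosphere is Margulis's device - see \cite{km} - and Venkatesh \cite{venk} showed how such equidistribution arguments bound periods of automorphic forms. The mean square computed in Lemma \ref{horo} is in the tradition of Rogers's formula \cite{rogers} and of Langlands's inner product formula for pseudo-Eisenstein series \cite{lang}.

Keeping a single term in Theorem \ref{variance} gives at once

\begin{theorem}\label{single}
For $|h|\le X^{4/5}$ we have $D(h)\ll X^{9/10+\epsilon}$.
\end{theorem}

For larger shifts we get $(X|h|)^{1/2+\epsilon}$, which is smaller than Xi's bound up to $|h|=X^{10/11-\delta}$. The earlier results are uniform for $|h|\le X$, and at the top of that range we do not improve them. The conjecture \eqref{conj} for an individual shift remains open. Theorem \ref{variance} is proved in Section 3.

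\begin{center}
\section{-\hspace{5mm}Lemmas}
\end{center}

We first fix coordinates and record the facts we need about automorphic forms.

\begin{notation}\normalfont
A \emph{weight} is a smooth function with compact support in $(0,\infty)$. Implied constants may depend on weights and other test functions, but as long as the supports stay in a fixed compact set they are always bounded polynomially in finitely many derivatives. Hence a smooth compactly supported function of several positive variables may be replaced in any estimate by a product of weights, on expanding it as a Fourier series in the logarithms of the variables. We call this \emph{separating variables}. A quantity is \emph{negligible} if it is $\mathcal O(X^{-N})$ with $N$ as large as we please.

Put
\[ n(\alpha)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}\qquad \bar n(\theta)=\begin{pmatrix}1&0\\\theta&1\end{pmatrix}. \]
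Write $\Gamma_\infty=n(\Z)$ and $\mathcal X=SL_2(\Z)\backslash SL_2(\R)$. The letter $\sigma$ denotes an element of $SL_2(\R)$, with rows $\sigma_1,\sigma_2$. The matrices with a given bottom row form an orbit $\{n(s)\sigma\}$, and our Haar measure is $d\sigma=ds\,d\sigma_2$. For a function $\Theta$ on $\mathcal X$ define
\[ \Theta_0(\eta)=\int_0^1\Theta(n(s)\sigma)\,ds\qquad\text{where }\sigma_2=\eta. \]
The height of $g\in GL_2^+(\R)$ is
\[ \Ht(g)=\max_{0\ne v\in\Z^2}\frac{\det g}{|vg|^2}\gg1 . \]
The part of $\mathcal X$ with height $\ge Y$ has measure $\ll1/Y$. Since a vector of $\Z^2\sigma$ independent of $\sigma_2$ has length at least $1/|\sigma_2|$, we have
\begin{equation}\label{height}
|\sigma_2|^{-2}\le\Ht(\sigma)\le\max\{|\sigma_2|^{-2},|\sigma_2|^2\}.
\end{equation}

We embed $GL_2$ in $GL_3$ by $g\mapsto\operatorname{diag}(g,1)$, so that $z\sigma$ stands for $\operatorname{diag}(z\sigma,1)$. For a column $t\in\R^2$ and a row $\xi\in\R^2$ put
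\[ u(t)=\begin{pmatrix}I&t\\0&1\end{pmatrix}\qquad \bar u(\xi)=\begin{pmatrix}I&0\\\xi&1\end{pmatrix}. \]
A function on $GL_j^+(\R)$ is called \emph{automorphic} if it is invariant under positive scalars and under $SL_j(\Z)$ on the left. For $\Phi$ automorphic on $GL_3^+(\R)$ and a row $v\in\Z^2$ write
\[ \Phi^v(g)=\int_{[0,1]^2}\Phi(u(t)g)e(-vt)\,dt. \]
Then $\Phi^v(\gamma g)=\Phi^{v\gamma}(g)$ for $\gamma\in SL_2(\Z)$. So if $\varphi_1^0=\varphi_2^0=0$, Parseval's identity reads
\begin{equation}\label{parseval}
\sum_{d\ge1}\ \sum_{\gamma\in\Gamma_\infty\backslash SL_2(\Z)}\varphi_1^{(0,d)}(\gamma g_1)\overline{\varphi_2^{(0,d)}(\gamma g_2)}=\int_{[0,1]^2}\varphi_1(u(t)g_1)\overline{\varphi_2(u(t)g_2)}\,dt.
\end{equation}
\hfill$\blacksquare$
\end{notation}

\begin{lemma}\label{kirillov}
(A) Let $f$ be smooth and compactly supported in $(0,\infty)^2\times\R$. There is a smooth automorphic function $\varphi$ on $GL_3^+(\R)$, bounded together with each of its right derivatives, such that $\varphi^0=0$ and for $d\ge1$ and $c,y>0$
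\[ \varphi^{(0,d)}\big(c\,n(\alpha)a(y)\bar n(\theta)\big)=\sum_{m\ge1}\frac{A(d,m)}{dm}f(my,dc,\theta)e(m\alpha). \]
On the rest of $GL_2^+(\R)$ the function $\varphi^{(0,d)}$ vanishes.

(B) Let $f$ be a weight. There is a smooth automorphic function $F$ on $GL_2^+(\R)$ with
\[ F\big(n(\alpha)a(y)\big)=\sum_{k\ge1}\frac{\lambda(k)}{\sqrt k}f(ky)e(k\alpha)\qquad\text{and}\qquad F(g)\ll\Ht(g)^{1/2+\epsilon}, \]
and every right derivative of $F$ is again such a function. For $o\in SO(2)$ and $k\ge1$ the $k$-th Fourier coefficient of $F(n(\alpha)a(y)o)$ is $\lambda(k)k^{-1/2}f_o(ky)$, where $f_o^{(j)}(y)\ll_{j,N}y^{-N}$ for $y\gg1$, uniformly in $o$.
\end{lemma}

\begin{proof}
These are standard properties of the Kirillov model. \textbf{(A)} Let $\varphi$ be a smooth vector in the representation of $GL_3(\R)$ generated by our cusp form, and let $\mathcal W$ be its Whittaker function. The Fourier expansion (Chapter 6 of \cite{gold}, which carries over to all smooth vectors by uniqueness of the Whittaker model) gives $\varphi^0=0$ and
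\[ \varphi^{(0,d)}(g)=\sum_{m\neq0}\frac{A(d,|m|)}{d|m|}\mathcal W\big(\operatorname{diag}(md,d,1)g\big). \]
By Proposition 5 of \cite{jacquet}, every smooth function on $GL_2(\R)$ which satisfies $\mathcal W(n(\alpha)g)=e(\alpha)\mathcal W(g)$ and has compact support modulo $n(\R)$ is the restriction of the Whittaker function of a unique smooth vector. We take the function equal to $e(\alpha)f(y,c,\theta)$ at $c\,n(\alpha)a(y)\bar n(\theta)$ for $c,y>0$, and to zero elsewhere. The vector depends continuously on $f$ by the closed graph theorem, and the supremum of any derivative is a continuous seminorm on the smooth vectors of a cuspidal representation.

\textbf{(B)} The Kirillov model for $GL_2(\R)$ contains all weights, the Lie algebra acts on it by differential operators, and Whittaker functions of smooth vectors decay rapidly - see Section 2 of \cite{bh} and Sections 3.2 and 4.1 of \cite{mv}. For cuspidal $\lambda$ the function $F$ is bounded. For $\lambda=\tau$ we use the representation generated by the completed Eisenstein series at $s=1/2$, whose smooth vectors are $\ll\Ht^{1/2}\log(2+\Ht)$.\footnote{Explicitly $F(\sigma)=\int_0^\infty\sum_{v\in\Z^2}\Psi(rv\sigma)\,dr$, where the Fourier transform of $\Psi$ in its second variable is $\omega(x_1)f(x_1x_2)/\sqrt{x_1x_2}$ and $\omega$ is a weight with $\int\omega(x)\,dx/x=1$.}
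\end{proof}

The next lemma is the source of our saving. It asks for smoothness of $\Phi$ in only two directions, which matters because our $\Phi$ will oscillate rapidly in others.

\begin{lemma}\label{horo}
Let $Q\ge1$ and $\Delta\geq0$. Let $\Phi$ be a smooth automorphic function on $GL_3^+(\R)$ such that $\Phi(g\bar u(\xi))$ and its derivatives in $\xi$ of order $\le2$ are $\ll1$. Let $\Theta$ be a bounded measurable function on $\mathcal X$ such that for all weights $\omega$
\begin{equation}\label{hyp}
\int_0^\infty\omega(\rho)\Theta_0(\rho\eta)\,d\rho\ll\Delta\qquad\text{for }0<|\eta|\le2Q.
\end{equation}
Then for all weights $\omega$
\[ \int_0^\infty\omega(Qz)\int_{\mathcal X}\Theta(\sigma)\Phi^0(z\sigma)\,d\sigma\,\frac{dz}z\ll\frac{\|\Theta\|_2}{Q}+\Delta. \]
\end{lemma}

\begin{proof}
Integration by parts shows
\[ \Phi(g)=\int_{[0,1]^2}\Big(1-(1-\xi_1)\frac{\partial}{\partial\xi_1}\Big)\Big(1-(1-\xi_2)\frac{\partial}{\partial\xi_2}\Big)\Phi(g\bar u(\xi))\,d\xi. \]
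As the $\bar u(\xi)$ commute, each derivative here is a bounded automorphic function evaluated at $g\bar u(\xi)$. So it is enough to bound
\[ \mathcal J=\int_0^\infty\omega(Qz)\int_{\R^2} w_1(\xi)\int_{\mathcal X}\Theta(\sigma)\Phi^0\big(z\sigma\,\bar u(\xi)\big)\,d\sigma\,d\xi\,\frac{dz}z \]
where $\Phi\ll1$ and $w_1\ll1$ is supported in $[0,1]^2$.

A matrix $g\in SL_3(\R)$ with bottom row $x=r(\xi,1)$, $r>0$, is uniquely the scalar $r$ times $u(t)(z\sigma)\bar u(\xi)$, where $z=r^{-3/2}$. Haar measure is $dt\,d\sigma\,dx$, and $dx=\frac23z^{-3}dz\,d\xi$. The first two rows of $g$ are
\[ g_i+t_ix\qquad\text{where }g_i=r^{-1/2}(\sigma_i,0). \]
So if $p_x:\R^3\to\R^2$ is the projection along $x$, namely $p_x(a_1,a_2,a_3)=(a_1,a_2)-a_3\xi$, then
\begin{equation}\label{rows}
\sigma_i=\sqrt r\,p_x(i\text{-th row of }g).
\end{equation}
Put $w(x)=(Qz)^2\omega(Qz)w_1(\xi)$ and $\tilde\Theta(g)=w(x)\Theta(\sigma)$, both being zero if the last entry of $x$ is not positive. Define
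\[ E(g)=\sum_\gamma\tilde\Theta(\gamma g), \]
where $\gamma$ runs over matrices in $SL_3(\Z)$, one for each primitive bottom row. Unfolding and the Cauchy-Schwarz inequality give
\begin{equation}\label{cs}
\mathcal J=\frac{3}{2Q^2}\int_{SL_3(\Z)\backslash SL_3(\R)}\Phi E\ll\frac{\|E\|_2}{Q^2},
\end{equation}
and unfolding again
\[ \|E\|_2^2=\int_{\R^3}\overline{w(x)}\int_{\mathcal X}\overline{\Theta(\sigma)}\int_{[0,1]^2}\sum_\gamma\tilde\Theta(\gamma g)\,dt\,d\sigma\,dx. \]
The calculation which follows, applied to $|w|$ and $|\Theta|$, shows that everything converges absolutely.

The bottom row $(0,0,1)$ contributes $\|w\|_2^2\|\Theta\|_2^2\ll Q^2\|\Theta\|_2^2$, and $(0,0,-1)$ contributes nothing. The other bottom rows are $(lv,b)$ with $v\in\Z^2$ primitive, $l\ge1$ and $(b,l)=1$. The sum over $v$ unfolds $\mathcal X$ to $\Gamma_\infty\backslash SL_2(\R)$ and leaves us with the matrices
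\[ \gamma=\begin{pmatrix}1&0&0\\0&a&(ab-1)/l\\0&l&b\end{pmatrix}. \]
The rows of $\gamma g$ are
\[ g_1+t_1x,\qquad \frac{ax'-x}{l},\qquad x'=lg_2+(lt_2+b)x. \]
Write $x'=r'(\xi',1)$, where we may suppose $r'>0$, and let $\sigma'$ be the $SL_2$-coordinate of $\gamma g$. From \eqref{rows}
\[ \sigma_2=\frac{r'\sqrt r}{l}(\xi'-\xi)\qquad \sigma_2'=\frac{r\sqrt{r'}}{l}(\xi'-\xi)\qquad \sigma_1'=\sqrt{r'}\,p_{x'}(g_1)-lt_1\sigma_2'. \]
Therefore the $t_1$ integral turns $\Theta(\sigma')$ into $\Theta_0(\sigma_2')$. The result depends on $\sigma$ only through $\sigma_2$, so the integral along $n(s)$ turns $\Theta(\sigma)$ into $\Theta_0(\sigma_2)$. The sum over $b$ and the integral over $t_2$ combine into $\phi(l)/l$ times an integral over $lt_2+b\in\R$, and the map $(\sigma_2,lt_2+b)\mapsto x'$ has Jacobian $l^2$. So these bottom rows contribute
\[ \sum_{l\ge1}\frac{\phi(l)}{l^3}\iint\overline{w(x)}w(x')\,\overline{\Theta_0\Big(\frac{r'\sqrt r}{l}(\xi'-\xi)\Big)}\,\Theta_0\Big(\frac{r\sqrt{r'}}{l}(\xi'-\xi)\Big)\,dx\,dx'. \]
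Here $r,r'\asymp Q^{2/3}$, and we may use $\rho=r'\sqrt r/Q$ and $\rho'=r\sqrt{r'}/Q$ as independent variables in their place. For fixed $l,\xi,\xi'$ the integral over $r,r'$ is then a bounded multiple of
\[ Q^4\iint\Omega(\rho,\rho')\overline{\Theta_0(\rho\eta)}\Theta_0(\rho'\eta)\,d\rho\,d\rho'\qquad\text{with }\eta=\frac{Q(\xi'-\xi)}l, \]
where $\Omega$ is smooth, compactly supported in $(0,\infty)^2$, and depends only on $\omega$. Separating variables and using \eqref{hyp}, this is $\ll Q^4\Delta^2$. The sum over $l$ converges, so
\[ \|E\|_2^2\ll Q^2\|\Theta\|_2^2+Q^4\Delta^2 \]
and the lemma follows from \eqref{cs}.
\end{proof}

We now introduce the function $\Theta$ to which this will be applied. Fix $\delta>0$, on which implied constants may depend, let $X$ be large, and take
\begin{equation}\label{params}
X^\delta\le B\le X^{1/5}\qquad Q=\sqrt{X/B}\qquad b_1=\begin{pmatrix}0&1\\-1/B&0\end{pmatrix}\qquad b_2=\begin{pmatrix}1/B&0\\0&1\end{pmatrix}.
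\end{equation}
Let $\sigma$ have bottom row $(c_1,c_2)$. If $c_i\ne0$ write $\alpha_i$ for the top entry of the $i$-th column of $\sigma$ divided by $c_i$. Multiplying out we find
\begin{equation}\label{coords}
\sigma b_i=c_i\,n(\alpha_i)a(y_i)\bar n(\theta_i)\qquad\text{with}\qquad y_i=\frac1{Bc_i^2}\qquad\theta_1=-\frac{c_2}{Bc_1}\qquad\theta_2=\frac{c_1}{Bc_2},
\end{equation}
and $\alpha_1-\alpha_2=1/(c_1c_2)$. If $F$ is as in Lemma \ref{kirillov} (B) and $F^{(j)}$ is its $j$-th derivative along $\bar n$, then for $J$ large enough Taylor's theorem gives
\begin{equation}\label{taylor}
F(g\bar n(\theta))=\sum_{j<J}\frac{\theta^j}{j!}F^{(j)}(g)+\text{negligible}\qquad\text{for }\theta\ll\frac1B\text{ and }\Ht(g)\le X^{\mathcal O(1)}.
\end{equation}

\begin{lemma}\label{theta}
Assume \eqref{params}, let $F_1,F_2$ be as in Lemma \ref{kirillov} (B), and put
\[ \Theta(\sigma)=\begin{cases}\overline{F_1(\sigma b_1)}F_2(\sigma b_2)&\text{if }\Ht(\sigma)\le X^2\\0&\text{otherwise.}\end{cases} \]
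Then (A) the estimate \eqref{hyp} holds with negligible $\Delta$, and (B) $\|\Theta\|_2\ll X^\epsilon$.
\end{lemma}

\begin{proof}
Suppose that $1/X\le|\sigma_2|\ll Q$, so that $\Ht(\sigma)\le X^2$ by \eqref{height}. Suppose also that $|c_1|\le|c_2|$; the opposite case is the same with the indices exchanged. Then $|\theta_2|\le1/B$, so \eqref{coords} and \eqref{taylor} give
\begin{equation}\label{F2}
F_2(\sigma b_2)=\sum_{k\ge1}\frac{\lambda(k)}{\sqrt k}f^*(ky_2)e(k\alpha_2)+\text{negligible}.
\end{equation}
The weight $f^*$ depends on $\sigma$ only through $\theta_2$, and has fixed support and bounded derivatives. In particular
\begin{equation}\label{high}
\Theta(\sigma)\text{ is negligible unless }y_2\ll1.
\end{equation}

\textbf{(A)} If $|\eta|\le X^{-1/2}$ then every $\sigma$ occurring in \eqref{hyp} has either $|\sigma_2|<1/X$, when $\Theta(\sigma)=0$, or $y_2\gg X/B$, when \eqref{high} applies. So suppose $|\eta|>X^{-1/2}$. Take $\sigma$ with bottom row $\eta$ and $\alpha_2=0$, and write $\sigma b_1$ as a positive multiple of $n(x)a(y)o$ with $o\in SO(2)$. Multiplying $\sigma$ on the left by $\operatorname{diag}(1/\rho,\rho)$ divides $x,y,y_2$ by $\rho^2$ and leaves $o$ and $\theta_2$ unchanged. So by \eqref{F2} and Lemma \ref{kirillov} (B)
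\[ \Theta_0(\rho\eta)=\sum_{k\ge1}\frac{\lambda(k)^2}{k}f^*\Big(\frac{ky_2}{\rho^2}\Big)\overline{f_o\Big(\frac{ky}{\rho^2}\Big)}e\Big(-\frac{kx}{\rho^2}\Big)+\text{negligible}, \]
and only $k\asymp1/y_2\ll X$ occur.

Consider the points $z_1=\sigma b_1\cdot i=x+iy$ and $z_2=\sigma b_2\cdot i=iy_2/(1+i\theta_2)$ of the upper half plane. We have
\[ y=\frac1{Bc_1^2+c_2^2/B}\ge\frac{y_2}2\qquad \operatorname{Im}z_2\ge\frac{y_2}2\qquad |z_2|\le y_2. \]
Since $z_1,z_2$ are the images under $\sigma$ of $Bi$ and $i/B$,
\[ |z_1-\overline{z_2}|=(B+1/B)\sqrt{\operatorname{Im}z_1\operatorname{Im}z_2}\ge By_2/2, \]
and so $|x+iy|\gg By_2$. Thus in each term $ky\gg1$, and either $ky\gg B$ or $k|x|\gg B$. In the first case the factor $f_o$ is negligible. In the second case the integral against $\omega(\rho)$ is negligible by repeated integration by parts.

\textbf{(B)} Put $H_i=\Ht(\sigma b_i)$. On the support of $\Theta$ we have $1\ll H_i\ll X^3$ and $|\Theta|^2\ll X^\epsilon H_1H_2$. Let $v_i\in\Z^2$ be a primitive vector at which the maximum defining $H_i$ is attained.

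If $v_1=\pm v_2$ we may choose $\sigma$ in its coset so that this vector is $(0,1)$, and then $1/X\le|\sigma_2|\ll1$. If $|c_1|\le|c_2|$, say, then $H_2\asymp y_2$. So by \eqref{high} either $\Theta$ is negligible or $|\Theta|^2\ll X^\epsilon H_1$. These $\sigma$ therefore contribute $\ll X^\epsilon\log X$ to $\|\Theta\|_2^2$.

For the remaining $\sigma$ it is enough, by a dyadic decomposition, to show that those with $H_1\ge Y_1$ and $H_2\ge Y_2$ have measure $\ll1/(Y_1Y_2)$. For such $\sigma$ the vectors $v_1\sigma,v_2\sigma$ are independent and lie in ellipses $\mathcal E_1,\mathcal E_2$ centred at the origin, of areas $\pi/Y_1,\pi/Y_2$. Unfolding the sum over $v_1$, the measure is at most
\[ \int_{\sigma_2\in\mathcal E_1}\sum_{j\ne0}\int_0^1\#\{j'\in\Z:j(\sigma_1+s\sigma_2)+j'\sigma_2\in\mathcal E_2\}\,ds\,d\sigma_2=\int_{\mathcal E_1}\sum_{j\neq0}L(j)\,d\sigma_2, \]
where $L(j)$ is the measure of $\{s\in\R:j\sigma_1+s\sigma_2\in\mathcal E_2\}$. As a function of real $j$, $L$ is even, decreases with $|j|$, and has integral $\pi/Y_2$. Hence $\sum_{j\ne0}L(j)\le\pi/Y_2$, as required.
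\end{proof}

\begin{center}
\section{-\hspace{5mm}Proof of Theorem \ref{variance}}
\end{center}

Since the variance increases with $H$ we may assume $X^{4/5}\le H\le X/2$. Put $T=X/H$, so that $2\le T\le X^{1/5}$. Take a real weight $U$ equal to $1$ on $[1/2,5/2]$ and define for $d\ge1$
\[ S_d(\alpha)=\sum_mA(d,m)V\Big(\frac{md^2}X\Big)e(m\alpha)\qquad R_d(\alpha)=\sum_k\lambda(k)U\Big(\frac{kd^2}X\Big)e(k\alpha) \]
and
\[ P_d(\alpha)=S_d(\alpha)\overline{R_d(\alpha)}=:\sum_hD_d(h)e(-h\alpha). \]
These vanish unless $d\ll\sqrt X$, and $D_1(h)=D(h)$ for $|h|\le X/2$. We study the autocorrelation
\[ \mathcal C(\beta)=\sum_dd^2\int_0^1P_d\Big(\alpha+\frac{\beta d^2}X\Big)\overline{P_d(\alpha)}\,d\alpha=\sum_dd^2\sum_h|D_d(h)|^2e\Big(-\frac{\beta hd^2}X\Big). \]
Let $\kappa\ge0$ be smooth, even, non-zero and supported in $[-1/10,1/10]$, with $\hat\kappa\ge0$. Then $\hat\kappa\gg1$ on $[-1,1]$, so on discarding the terms with $d>1$
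\begin{equation}\label{positive}
T\sum_{|h|\le H}|D(h)|^2\ll\int_\R\kappa(\beta/T)\mathcal C(\beta)\,d\beta.
\end{equation}
We will prove the two estimates
\begin{equation}\label{small}
\mathcal C(0)\ll X^{2+\epsilon}
\end{equation}
and, for any weight $W$ and for $B,Q$ as in \eqref{params},
\begin{equation}\label{large}
\mathcal C_B:=\int_0^\infty W(\beta/B)\mathcal C(\beta)\,d\beta\ll\frac{B^2X^{2+\epsilon}}Q=B^{5/2}X^{3/2+\epsilon}.
\end{equation}

We begin with \eqref{small}. Lemma \ref{kirillov} (B) with $f(y)=\sqrt yU(y)$ gives
\[ d^2|R_d(\alpha)|^2\ll X^{1+\epsilon}\Ht\big(n(\alpha)a(d^2/X)\big). \]
Take $\varphi$ from Lemma \ref{kirillov} (A) with $f(y,c,\theta)=yc^2V(yc^2)$ for $1\le c\le2$ and $|\theta|\le1$. Put $z=X^{-1/2}$ and consider
\[ \sigma=c\,n(\alpha)a(c^{-2})\bar n(\theta)\qquad\text{with }1\le dzc\le2\text{ and }|\theta|\le1. \]
The bottom rows of these matrices fill a region of area $\asymp X/d^2$, and for each of them
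\[ \varphi^{(0,d)}(z\sigma)=\frac dXS_d(\alpha)\qquad\text{and}\qquad\Ht(\sigma)\asymp\Ht\big(n(\alpha)a(d^2/X)\big)\ll X. \]
So from \eqref{parseval} and the boundedness of $\varphi$
\[ \mathcal C(0)\ll X^{2+\epsilon}\sum_d\int_{\substack{\Gamma_\infty\backslash SL_2(\R)\\ \Ht(\sigma)\ll X}}|\varphi^{(0,d)}(z\sigma)|^2\Ht(\sigma)\,d\sigma\ll X^{2+\epsilon}\int_{\substack{\mathcal X\\ \Ht(\sigma)\ll X}}\Ht(\sigma)\,d\sigma. \]
The last integral is $\ll\log X$, which proves \eqref{small}.

For \eqref{large} we realise the two points $\alpha+\beta d^2/X$ and $\alpha$ as the $\alpha_1$ and $\alpha_2$ of \eqref{coords}. Given $d$ and $\sigma\in\Gamma_\infty\backslash SL_2(\R)$ with $c_1,c_2>0$, put $s_i=c_id/Q$. Then
\[ y_i=\frac{d^2}{Xs_i^2}\qquad\alpha_1-\alpha_2=\frac B{s_1s_2}\cdot\frac{d^2}X\qquad d\sigma=\Big(\frac Qd\Big)^2d\alpha_2\,ds_1\,ds_2. \]
Choose $\Omega$, smooth and compactly supported in $(0,\infty)^3$ and depending only on $W$, such that for all continuous $G$
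\[ \int_0^\infty W(\beta)G(\beta)\,d\beta=\iiint\Omega(s_1,s_2,\zeta)\,G\Big(\frac1{s_1s_2}\Big)\,ds_1\,ds_2\,\frac{d\zeta}\zeta. \]
Writing $\zeta=Qz$ we get
\begin{equation}\label{CB}
\mathcal C_B=\frac B{Q^2}\int_0^\infty\sum_dd^4\int_{\Gamma_\infty\backslash SL_2(\R)}\Omega(s_1,s_2,Qz)P_d(\alpha_1)\overline{P_d(\alpha_2)}\,d\sigma\,\frac{dz}z.
\end{equation}
With $V^*(y)=yV(y)$ and $U^*(y)=\sqrt yU(y)$ we have
\[ P_d(\alpha_i)=\frac{X^{3/2}}{d^2}\sum_{m_i,k_i}\frac{A(d,m_i)}{dm_i}\frac{\lambda(k_i)}{\sqrt{k_i}}V^*(m_iy_is_i^2)U^*(k_iy_is_i^2)e\big((m_i-k_i)\alpha_i\big). \]
When this is put in \eqref{CB} the powers of $d$ outside the sums cancel, and the factor in front becomes $BX^3/Q^2=B^2X^2$.

As $s_i=(zc_id)/(Qz)$, the product of all the test functions is a smooth compactly supported function of the seven positive variables
\[ m_1y_1,\quad m_2y_2,\quad k_1y_1,\quad k_2y_2,\quad zc_1d,\quad zc_2d,\quad Qz, \]
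and this function is independent of $d$, $B$ and $X$. We separate these variables. On the support of the resulting weights $c_1\asymp c_2\asymp Q/d$, so $\theta_1,\theta_2\ll1/B$. The four sums can now be identified as follows.
\begin{itemize}
\item By Lemma \ref{kirillov} (B) the $k_1$ and $k_2$ sums are $\overline{F_1(\sigma b_1\bar n(-\theta_1))}$ and $F_2(\sigma b_2\bar n(-\theta_2))$. We expand them by \eqref{taylor}. Each power of $\theta_1$ or $\theta_2$ is a bounded constant times a monomial in $(zc_1d)^{\pm1}$ and $(zc_2d)^{\pm1}$, which we absorb into the weights in those two variables. Up to a negligible error we are left with $\mathcal O(1)$ terms of the form $\overline{F_1(\sigma b_1)}F_2(\sigma b_2)$, with new $F_1,F_2$. As $d\ll\sqrt X$, \eqref{height} shows $\Ht(\sigma)\le X^2$, so this is the $\Theta(\sigma)$ of Lemma \ref{theta}.
\item By \eqref{coords} and Lemma \ref{kirillov} (A), the $m_i$ sum times the weight in $zc_id$ is $\varphi_i^{(0,d)}(z\sigma b_i)$. Here $f(y,c,\theta)$ is the product of the two weights concerned and a fixed cut-off in $\theta$ equal to $1$ on $[-1,1]$. The product $\varphi_1^{(0,d)}(z\sigma b_1)\overline{\varphi_2^{(0,d)}(z\sigma b_2)}$ vanishes unless $c_1,c_2$ are both positive and $\asymp Q/d$, so the identification of the product holds for all $\sigma$.
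\end{itemize}
The functions $F_i$ and $\varphi_i$ do not depend on $d$. So it remains to show that
\[ \mathcal I:=\int_0^\infty\omega(Qz)\sum_d\int_{\Gamma_\infty\backslash SL_2(\R)}\Theta(\sigma)\,\varphi_1^{(0,d)}(z\sigma b_1)\overline{\varphi_2^{(0,d)}(z\sigma b_2)}\,d\sigma\,\frac{dz}z\ll\frac{X^\epsilon}Q. \]
From \eqref{parseval}
\[ \mathcal I=\int_0^\infty\omega(Qz)\int_{\mathcal X}\Theta(\sigma)\Phi^0(z\sigma)\,d\sigma\,\frac{dz}z\qquad\text{where }\Phi(g)=\varphi_1(gb_1)\overline{\varphi_2(gb_2)}. \]
We have $\bar u(\xi)b_i=b_i\bar u(\xi b_i)$, and the entries of $b_i$ have absolute value at most $1$. Hence $\Phi(g\bar u(\xi))$ and its derivatives in $\xi$ are bounded uniformly in $B$. Lemmas \ref{horo} and \ref{theta} now give $\mathcal I\ll X^\epsilon/Q$, and \eqref{large} follows.

Finally we apply a smooth dyadic partition of unity to the integral in \eqref{positive}. Since $|\mathcal C(\beta)|\le\mathcal C(0)$, the part $\beta\ll X^\delta$ is $\ll X^{2+\delta+\epsilon}$ by \eqref{small}. Since $\mathcal C(-\beta)=\overline{\mathcal C(\beta)}$, the rest consists of $\mathcal O(\log X)$ integrals $\mathcal C_B$ and their conjugates, with $X^\delta\le B\le T$. So from \eqref{large}
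\[ T\sum_{|h|\le H}|D(h)|^2\ll X^{2+\delta+\epsilon}+T^{5/2}X^{3/2+\epsilon}\ll X^{2+\delta+\epsilon}, \]
the last step because $T\le X^{1/5}$. As $X^2/T=HX$ and $\delta>0$ is arbitrary, Theorem \ref{variance} is proved.

\end{document}
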